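\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\it #1}.\ }

\begin{document}
\title{Sojourn times of arbitrary length for Gaussian processes with trend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\c{e}bicki, Liu and Michna found the exact asymptotics of
\[
\PP\Big(\int_{E(u)}\mathbb I(Z_u(t)>n(u))\,dt>x\Big),\qquad u\to\infty,
\]
for a family of Gaussian processes $Z_u$, when $x$ is a fixed multiple of the typical length of a high excursion. Under the same assumptions on $Z_u$ we obtain a formula that is uniform in $x$, up to the length of $E(u)$. We then evaluate its constant in terms of the local model, identify a Cram\'er-type correction, and determine when the classical formula ceases to hold. As an application we treat cumulative Parisian ruin with long delays for Gaussian processes with stationary increments.
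\end{abstract}
\maketitle

\section{Introduction}
The sojourn time of a process $Y$ above the level $u$ is the integral $\int\mathbb I(Y(t)>u)\,dt$. Its study for large $u$ goes back to Berman \cite{Ber}. Closed formulas are rare. For Brownian motion $B_1$ and $c>0$ one has (see \cite{DLM})
\begin{equation}\label{bm}
\PP\Big(\int_0^\infty\mathbb I(B_1(t)-ct>u)\,dt>T\Big)
=e^{-2cu}\Big(2(1+c^2T)\Psi(c\sqrt T)-c\sqrt{2T/\pi}\,e^{-c^2T/2}\Big)
\end{equation}
for all $u,T\ge0$, where $\Psi$ is the standard normal tail. In risk theory this is the probability of cumulative Parisian ruin with delay $T$.

For general Gaussian processes with trend, D\c{e}bicki, Liu and Michna \cite{DLM} reduce the problem to
\[
p_u(x)=\PP\Big(\int_{E(u)}\mathbb I(Z_u(t)>n(u))\,dt>x\Big),
\]
and their Theorem 2.1 gives the asymptotics of $p_u(x)$ in three regimes. There are now versions for random fields \cite{DHLM}, locally self-similar processes \cite{Nov}, and functionals of vector-valued processes \cite{INS}. In all of them the sojourn length is a fixed multiple of the typical length of an excursion, whereas $T$ in \eqref{bm} is arbitrary. For fractional Brownian motion with Hurst index $H<1/2$ the typical length tends to zero, so even a fixed delay is excluded. The logarithmic bounds of \cite{DHM} for large $x$ concern the limit constant, after $u$ has been sent to infinity.

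Here we remove the restriction on $x$. Theorem \ref{T1} gives the exact asymptotics over the whole range of $x$, with a Berman constant built from $Z_u$. Theorem \ref{T2} replaces this constant by that of the local model. This step needs a condition on the accuracy of the model, which is void in the range of \cite{DLM} and optimal in the classical Pickands setting. In the Pickands regime, Corollary \ref{C1} shows exactly when the formula of \cite{DLM} survives. Theorem \ref{T3} covers, in particular, all delays $T=o(u^H)$ for fractional Brownian motion with any $H\in(0,1)$.

The main step is to show that the Chernoff bound is sharp, up to an explicit factor, for every homogeneous Lipschitz functional of a continuous Gaussian process. For the supremum of a single process this is a theorem of Lifshits \cite{Lif}. Related regularity of the tail of the infimum is proved in \cite{HN,DHN}. These two functionals are convex or concave, and the one that governs sojourns is neither. In place of convexity we use the Bou\'e--Dupuis formula \cite{BD}, in the way stochastic control is used to obtain vanishing viscosity rates.

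Outline of the paper: Section 2 states the general results and Section 3 applies them to processes with stationary increments. Section 4 collects the lemmas, and Section 5 contains the proofs.

\section{Main result}
We use the setting of \cite{DLM}. Let $Z_u$ be a centered continuous Gaussian process on a compact interval $E(u)$, with standard deviation $\sigma_u$ and correlation $r_u$, and let $n=n(u)\to\infty$. The local model consists of a function $w$, regularly varying at $0$ with index $\beta>0$, and a centered continuous Gaussian process $\eta$ with stationary increments. The variance $\sigma^2_\eta$ is positive on $(0,\infty)$ and regularly varying at $0$ and $\infty$ with positive indices. For positive $\Delta(u)$ and $g(u)$ with $g(u)\max_{E(u)}|t|\to0$, put
\[
\eta_u(t)=\frac{\eta(\Delta(u)t)}{\sigma_\eta(\Delta(u))},\qquad V_u(t)=\Var\eta_u(t),\qquad h_u(t)=n^2w(g(u)|t|).
\]
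With $s,t\in E(u)$, the relative errors of the model are
\[
\ep'_u=\sup_{t\ne0}\Big|\frac{n^2(1-\sigma_u(t))}{h_u(t)}-1\Big|,\qquad
\ep_u(y)=\sup_{0<|t-s|\le y}\Big|\frac{n^2(1-r_u(s,t))}{V_u(t-s)}-1\Big|,
\]
and $\ep_u(0)=0$. The assumptions of \cite{DLM} on the variance and the correlation read
\begin{equation}\label{ass}
\ep'_u\to0,\qquad \ep_u(\infty)\to0 .
\end{equation}
Replacing $w$ by an equivalent function \cite{BGT}, we take it continuously differentiable on $(0,\infty)$ with $\beta/2\le tw'(t)/w(t)\le2\beta$. We define $\theta=\theta(u)>0$ by $h_u(\theta)=1$.

The Berman constants of a centered continuous Gaussian process $W$ and a continuous function $h$ are
\[
\B_W^h(x,E)=\int_\R\PP\Big(\int_E\mathbb I\big(\sqrt2W(t)-\Var W(t)-h(t)+z>0\big)dt>x\Big)e^{-z}dz .
\]
We omit $h$ when $h=0$. If $W$ has stationary increments, $\B_W(x)=\lim_{S\to\infty}\B_W(x,[0,S])/S$.

In the next two definitions, $A$ runs over the nonempty compact subsets of $E(u)$, respectively $E$, with Lebesgue measure $|A|\ge x$, and $\mu$ over the probability measures on $A$:
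\[
s_u^2(x)=\sup_A\min_\mu\Var\int Z_u\,d\mu,\qquad
\D_V(x,E)=\inf_A\max_\mu\iint V(t-s)\,\mu(ds)\mu(dt).
\]
We write $\D_V(x)=\D_V(x,\R)$. From now on $x=x(u)\in[0,|E(u)|)$ is an \emph{arbitrary} function of $u$, so all statements are uniform in $x$.

\begin{theo}\label{T1}
Assume \eqref{ass} and $\liminf s_u(x)>0$. Put $\lambda=s_u^{-2}(x)$, $W=\lambda nZ_u/\sqrt2$ and $h=\lambda^2n^2(1-\sigma_u^2)/2$. Then
\[
p_u(x)\sim\lambda^{-1/2}e^{(\lambda-1)^2n^2/2}\,\B_W^h(x,E(u))\,\Psi(n),
\qquad \ln p_u(x)=-\lambda n^2/2+o(n).
\]
\end{theo}

The condition on $s_u(x)$ holds for all $x$ as soon as $r_u$ is bounded below by a positive constant, as in every application in \cite{DLM}. We now express the constant through $\eta_u$ and $h_u$ alone.

\begin{theo}\label{T2}
Assume \eqref{ass} and $\operatorname{dist}(0,E(u))=O(\theta)$. Let $\D=\D_{V_u}(x,E(u))$ satisfy $\limsup\D/n^2<1$, and put
\[
\lambda=(1-\D/n^2)^{-1},\qquad I=2+V_u(x)+h_u(x).
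\]
i) If $\min(I,\max_{E(u)}h_u)=o(n)$ and $(\ep_u'+\ep_u(Kx))I\ln I\to0$ for every fixed $K$, then
\begin{equation}\label{f1}
p_u(x)\sim\lambda^{-1/2}e^{(\lambda-1)^2n^2/2}\,\B_{\lambda\eta_u}^{\lambda h_u}(x,E(u))\,\Psi(n).
\end{equation}
When $I=o(n)$, one may replace $\lambda$ by $1$.

\noindent ii) Let $\theta\to\infty$, $\theta=O(|E(u)|)$, $\max_{E(u)}h_u=o(n)$ and $x=o(\theta)$. If $\ep_u(Kx)I\ln I\to0$ for every fixed $K$, then
\begin{equation}\label{f2}
p_u(x)\sim e^{(\lambda-1)^2n^2/2}\,\B_{\lambda\eta_u}(x)\,\Theta(u),\qquad
\Theta(u)=\Psi(n)\int_{E(u)}e^{-h_u(t)}dt .
\end{equation}
iii) If $\eta$ is the fractional Brownian motion $B_\alpha$ with variance $|t|^\alpha$, $\alpha\in(0,2]$, then ii) holds without the factor $\ln I$.
\end{theo}

\begin{korr}\label{C1}
Under the assumptions of ii) or iii),
\[
\ln\frac{p_u(x)}{\B_{\eta_u}(x)\Theta(u)}=-(1+o(1))\frac{\D^2}{2n^2}+o(1).
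\]
In particular, $p_u(x)\sim\B_{\eta_u}(x)\Theta(u)$ if and only if $V_u(x)=o(n)$.
\end{korr}

\begin{remark}\label{R1}
i) In all three cases of \cite[Theorem 2.1]{DLM} the quantity $I$ is bounded, so the conditions of Theorem \ref{T2} i) hold automatically. Formula \eqref{f1} is then that theorem before the passage to the limit in the constant. The conditions on $\theta$, $E(u)$ and $h_u$ in ii) come from its first case.

ii) For $V(t)=|t|^\alpha$ we have $\B_{\lambda B_\alpha}(x)=\lambda^{2/\alpha}\B_{B_\alpha}(\lambda^{2/\alpha}x)$ and $\D_V(x)=\kappa_\alpha x^\alpha$, where
\[
\kappa_\alpha=\frac{\Gamma(1-\alpha/2)\Gamma((1+\alpha)/2)}{2^\alpha\sqrt\pi}\quad(\alpha\le1),\qquad
\kappa_\alpha=\frac12\quad(\alpha\ge1).
\]
Indeed, $y\mapsto\min\{t\in A:|A\cap(-\infty,t]|\ge y\}$ maps $[0,x]$ into $A$ without decreasing distances. Hence intervals are optimal, and their maximal energy is classical \cite{PS}.

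iii) Both alternatives in Corollary \ref{C1} occur. For example, $r_u(s,t)=1-|t-s|^\alpha/n^2$, with $\alpha\le1$ and $|E(u)|\le n^{2/\alpha}$, has $\ep_u\equiv0$.

iv) The condition in Theorem \ref{T2} iii) cannot be relaxed to $\ep_u(Kx)I=O(1)$. Take a family that satisfies it, with $x\to\infty$ and $x^\alpha=o(n)$, and speed up time by the factor $1+x^{-\alpha}$. The right side of \eqref{f2} is asymptotically unchanged, while by \eqref{reg} below the left side is multiplied by $e^{-\alpha\kappa_\alpha/2}+o(1)$. We do not know whether $\ln I$ can be dropped in general.
\end{remark}

\section{Applications}
Let $X$ be a centered continuous Gaussian process with stationary increments and variance $\sigma^2$. We impose the two conditions of \cite[Theorem 3.1]{DLM}.

\smallskip\noindent
{\bf AI}: $\sigma^2(0)=0$, and $\sigma^2\in C^2(0,\infty)$ is regularly varying at $\infty$ with index $2H\in(0,2)$. Its first two derivatives are ultimately monotone.

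\noindent
{\bf AII}: $\sigma^2$ is regularly varying at $0$ with index in $(0,2]$.
\smallskip

For $c>0$ we consider
\[
p(u,T)=\PP\Big(\int_0^\infty\mathbb I(X(t)-ct>u)\,dt>T\Big).
\]
Put $t^*=H/(c(1-H))$ and $D=\D_{\sigma^2}(T)/2$. Let $t_u$ minimize
\[
m(t)=\frac{u+ct}{\sqrt{\sigma^2(t)-D}}
\]
over $[t^*u/2,2t^*u]$, and set $M=m(t_u)$ and $\tau=M^2/(u+ct_u)$.

\begin{theo}\label{T3}
Under {\bf AI--AII}, for every $0\le T=T(u)=o(\sigma(u))$,
\begin{equation}\label{f3}
p(u,T)\sim\sqrt{\frac{2\pi}{H(1-H)}}\;\frac{t^*u}{M}\,e^{\tau^2D/2}\,\B_{\tau X/\sqrt2}(T)\,\Psi(M).
\end{equation}
\end{theo}

For $X=B_1$ we have $D=T/4$ and $\tau=2c$, and \eqref{f3} becomes $e^{-2cu}\B_{B_1}(2c^2T)$, in agreement with \eqref{bm}. Let $p^0(u,T)$ be the right side of \eqref{f3} computed with $D=0$. This is the approximation of \cite[Theorem 3.1]{DLM}, again before the passage to the limit in the constant.

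\begin{korr}\label{C2}
Under the assumptions of Theorem \ref{T3},
\[
\ln\frac{p(u,T)}{p^0(u,T)}=\Big(\frac{2H-1}{2(1-H)}+o(1)\Big)\frac{M^2D^2}{\sigma^4(t^*u)}+o(1).
\]
Let $X=B_{2H}$ and $T=o(u^H)$. If $H\ge1/2$, then $p\sim p^0$. If $H<1/2$, then $p\sim p^0$ if and only if $T^{2H}=o(u^{3H-1})$. For a fixed delay $T>0$ this means $H>1/3$.
\end{korr}

For $T$ of order $\sigma(u)$ or larger, the curvature of the trend is felt within a single excursion. We have not obtained a formula in terms of $\B_{\tau X/\sqrt2}(T)$ in that range.

\section{Technical Lemmas}
The positive constants $C,c_0$ may change from line to line. They do not depend on $u$, $x$ or the parameter $K$ used below. We write $\|\cdot\|$ for the supremum norm and $|\cdot|_{\mathcal H}$ for the Cameron--Martin norm.

By Potter's bounds \cite{BGT} and the choice of $w$, there is $a\in(0,1]$ such that each of $V=V_u,h_u,\sigma^2$ satisfies
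\begin{equation}\label{pot}
C^{-1}k^a\le V(kt)/V(t)\le Ck^{1/a},\qquad k\ge1,\ t>0,
\end{equation}
and
\begin{equation}\label{hol}
|h_u(t)-h_u(s)|\le Ch_u(y)(|t-s|/y)^a,\qquad |s|,|t|\le y .
\end{equation}
The maximal energy of $A$ lies between $V(\operatorname{diam}A)/2$ and $CV(\operatorname{diam}A)$. Hence $\D_V(x,E)\asymp V(x)$, only sets of diameter at most $Cx$ matter in its definition, and $\D_V(x,E)=\D_V(x)$ if $|E|\ge Cx$.

We use Dudley's bound and Gaussian concentration in the following form. If $\Var(W(t)-W(s))\le\Lambda(|t-s|/|J|)^a$ on an interval $J$, then the oscillation of $W$ over distances $|J|/N$ has mean and sub-Gaussian norm at most $C\sqrt\Lambda N^{-a/4}$. Also, a centered continuous Gaussian field $G$ with variance at most $v^2$ satisfies
\begin{equation}\label{bor}
\PP(\max G>y)\le\Psi\big((y-\E\max G)/v\big),\qquad y\ge\E\max G .
\end{equation}
This is the isoperimetric inequality \cite{Bor}, since the median of $\max G$ is at most its mean \cite{Kwa}.

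For a compact interval $E$, $0\le x<|E|$ and bounded measurable $f$, let
\[
q(f)=\sup\{z:|\{t\in E:f(t)>z\}|>x\}.
\]
Then $q(f)>z$ if and only if $|\{f>z\}|>x$. The functional $q$ is monotone, positively homogeneous and $1$-Lipschitz, and it commutes with adding constants. In particular
\begin{equation}\label{lap}
\B_W^h(x,E)=\E\exp q(\sqrt2W-\Var W-h).
\end{equation}
Tilting by $\exp(\sqrt2W(t_0)-\Var W(t_0))$ shows that $W$ may be replaced here by $W-W(t_0)$.

For continuous $f$ we have $q(f)=\sup_A\min_\mu\int f\,d\mu$, with $A$ and $\mu$ as in Section 2. As in \cite{AMS}, the minimax theorem for each $A$ gives, for a centered continuous Gaussian process $X$,
\begin{equation}\label{mm}
\max_{|\phi|_{\mathcal H}\le1}q(\phi)=\sup_A\min_\mu\Big(\Var\int X\,d\mu\Big)^{1/2}.
\end{equation}

\begin{lem}\label{L1}
Let $Y$ be a continuous Gaussian process on $E$, not necessarily centered, and let $F:C(E)\to\R$ be $L$-Lipschitz. Then
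$\Phi(\ep)=\ep^2\ln\E\exp(F(\ep Y)/\ep^2)$ is $L\,\E\|Y\|$-Lipschitz on $(0,\infty)$, and $\Phi(0+)=\sup_\phi(F(\phi)-|\phi|_{\mathcal H}^2/2)$.
\end{lem}
\begin{proof}
First let $F$ be bounded and $Y=\E Y+RB(1)$, where $B$ is a Brownian motion in $\R^k$ and $R:\R^k\to C(E)$ is linear. By \cite{BD}, for bounded measurable $f$,
\[
\ln\E e^{f(B(1))}=\sup_v\E\Big[f\Big(B(1)+\int_0^1v\Big)-\frac12\int_0^1|v|^2\Big],
\]
where $v$ runs over the progressively measurable square integrable processes. Replacing $v$ by $v/\ep$ gives
\[
\Phi(\ep)=\sup_v\E\Big[F\Big(\ep Y+R\int_0^1v\Big)-\frac12\int_0^1|v|^2\Big].
\]
Each expectation is $L\,\E\|Y\|$-Lipschitz in $\ep$, hence so is $\Phi$. The general case follows by truncating $F$ and a series expansion of $Y$. Neither truncation increases $L\,\E\|Y\|$, and Fernique's theorem gives uniform integrability. The value of $\Phi(0+)$ is Varadhan's lemma.
\end{proof}

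\begin{lem}\label{L2}
For each $u$, let $X$ be a centered continuous Gaussian process on a compact interval $E$, let $\zeta\in C(E)$, and let $q$ be any positively homogeneous $1$-Lipschitz functional on $C(E)$. Suppose that the variances are uniformly bounded, $\|\zeta\|\to0$, and $s=\max_{|\phi|_{\mathcal H}\le1}q(\phi)$ is bounded away from $0$. Suppose also:

\smallskip\noindent
{\bf F}: for each $\delta>0$ there is $d$ such that, for all large $u$, $X=\sum_{i\le d}\xi_ie_i+Y$, where $e_i\in C(E)$, $\xi$ is a standard normal vector independent of the Gaussian process $Y$, and $\E\|Y\|\le\delta$.

\smallskip\noindent
If $n\to\infty$ and $\tau=n/s^2+o(1)$, then $Q=q(X+\zeta)$ satisfies
\[
\PP(Q>n)\sim\frac{s}{\sqrt{2\pi}\,n}\,\E e^{\tau(Q-n)},\qquad \ln\PP(Q>n)=-\frac{n^2}{2s^2}+o(n).
\]
\end{lem}
\begin{proof}
Put $\gamma=1/(2s^2)$, which stays in a compact subset of $(0,\infty)$, and $P(m)=\PP(Q>m)$. Fix $\ep\in(0,1)$. Choose a constant $L\ge\max(1,2\gamma)$ with
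\begin{equation}\label{chL}
e^{-(3\gamma+1)/\sqrt L}-e^{-\sqrt L}\ge e^{-\ep},
\end{equation}
and apply {\bf F} with $\delta=\ep/(12L)$. Constants $C'$ may depend on $L$ and $d$. Let $F(f)=-L(1-q(f))_+$ and
\[
G(m)=\E e^{-Lm(m-Q)_+}=\E e^{m^2F((X+\zeta)/m)} .
\]

\step{Regularity of $G$}
Substituting $\xi=my$, we get $G(m)=(m^2/2\pi)^{d/2}\int_{\R^d}e^{m^2f_m(y)}dy$, where
\[
f_m(y)=m^{-2}\ln\E\exp\Big(m^2F\Big(\sum y_ie_i+\frac{Y+\zeta}m\Big)\Big)-\frac{|y|^2}2 .
\]
For large $u$, Lemma \ref{L1} gives $|f_m-f_{m'}|\le2L\delta|1/m-1/m'|$ for $m,m'\in(0,\infty]$, and
\[
\max f_\infty=\sup_\phi\big(F(\phi)-|\phi|^2_{\mathcal H}/2\big)=\sup_{r\ge0}\big(-L(1-rs)_+-r^2/2\big)=-\gamma .
\]
The function $\chi_0(b)=\ln\int e^{b(f_m-\max f_m)}dy$ is convex and nonincreasing. Since $f_m+|y|^2/2$ is $C'$-Lipschitz, $\chi_0(1)\le C'$ and the maximizers of $f_m$ have norm at most $C'$. Integrating over a ball of radius $1/b$ around a maximizer gives $\chi_0(b)\ge-C'\ln b$ for $b\ge2$. By convexity, $|\chi_0'(b)|\le C'(\ln b)/b$. So $\chi(b,m)=\ln\int e^{b(f_m+\gamma)}dy$ obeys the local Lipschitz bounds
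\[
|\partial_b\chi|\le\frac{2L\delta}m+C'\frac{\ln b}b,\qquad |\partial_m\chi|\le\frac{2L\delta b}{m^2}.
\]
Now $\ln G(m)+\gamma m^2=\chi(m^2,m)+d\ln(m/\sqrt{2\pi})$ has derivative at most $6L\delta+C'(\ln m)/m$ in modulus. It is therefore $\ep$-Lipschitz on $[m_0,\infty)$, for some $m_0\ge2$ independent of $u$.

\step{From $G$ to $P$}
Clearly $P\le G$. Let $m\ge m_0$ and $m'=m+1/(m\sqrt L)$. On $\{Q\le m\}$ we have $Lm'(m'-Q)\ge Lm(m-Q)+\sqrt L$. Hence
\[
e^{-(3\gamma+1)/\sqrt L}G(m)\le G(m')\le P(m)+e^{-\sqrt L}G(m),
\]
and $P(m)\ge e^{-\ep}G(m)$ by \eqref{chL}. Consequently
\begin{equation}\label{ratio}
\Big|\ln\frac{P(m)}{P(n)}+\gamma(m^2-n^2)\Big|\le\ep(1+|m-n|),\qquad m,n\ge m_0 .
\end{equation}
By Jensen's inequality $G(m_0)$ is bounded away from $0$. Taking $m=m_0$ proves the second claim.

\step{The Laplace transform}
We have $\E e^{\tau(Q-n)}=\tau\int e^{\tau y}P(n+y)\,dy$. The range $n+y<m_0$ contributes at most $e^{-\tau(n-m_0)}=e^{-2\gamma n^2+O(n)}=o(P(n))$. Elsewhere, by \eqref{ratio}, the integrand is $P(n)\exp(-\gamma y^2+O(\ep)(1+|y|))$. As $\ep$ is arbitrary, $\E e^{\tau(Q-n)}\sim\tau s\sqrt{2\pi}P(n)$.
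\end{proof}

The next lemma is a double sum argument with overlapping windows. Take $\ell>0$ with $\ell\ge x$, and an integer $K\ge2$. Define cells and windows by
\[
U_k=[k\ell,(k+1)\ell]\cap E,\qquad J_j=U_j\cup\dots\cup U_{j+K^2-1},\qquad j,k\in\mathbb Z .
\]
A window is \emph{full} if its length is $S=K^2\ell$. For a measure $\nu$ on $C(E)$ put
\[
\nu[J]=\nu\big(|\{t\in J:f(t)>0\}|>x\big),\qquad \pi_{kl}=\nu\big(\sup_{U_k}f>0,\ \sup_{U_l}f>0\big).
\]

\begin{lem}\label{L3}
i) If $\nu[E]<\infty$, then
\[
\Big|K^{-2}\sum_j\nu[J_j]-\nu[E]\Big|\le K^{-1}\nu[E]+2K\sum_{l-k\ge K}\pi_{kl}.
\]
ii) Let $\Var(W(t)-W(s))\asymp V(t-s)$ with $V$ as in \eqref{pot}, and let
$\nu=\int\PP(\sqrt2W-\Var W-h+z\in\cdot\,)e^{-z}dz$, so that $\nu[J]=\B_W^h(x,J)$. With $h_k=\min_{U_k}h$,
\begin{align}
\pi_{kl}&\le\exp\big(C(1+V(\ell))-c_0V((l-k)\ell)-(h_k+h_l)/2\big),\qquad k\le l,\label{up}\\
\nu[J]&\ge\exp\big(-C(1+V(\ell))-\max\nolimits_Jh\big)\quad\text{for intervals $J\subset E$ with }x<|J|\le2\ell.\label{low}
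\end{align}
\end{lem}
\begin{proof}
i) Fix $f$. Let $\mathcal K$ be the set of indices of the cells that meet $\{f>0\}$, and let $r$ be the number of pairs in $\mathcal K$ at distance at least $K$. Let $\mathcal N$ be the number of windows in which the sojourn time exceeds $x$. If $|\{f>0\}|\le x$, then $\mathcal N=0$. Otherwise, if $r=0$, then $|\mathcal N-K^2|\le K$. If $r\ge1$, then $|K^{-2}\mathcal N-1|\le\#\mathcal K\le K+r\le2Kr$. Integrate with respect to $\nu$.

ii) Let $Y=\sqrt2W-\Var W-h$ and $G(s,t)=(W(s)+W(t))/2$. Then
\[
\pi_{kl}=\E\exp\min\big(\max_{U_k}Y,\max_{U_l}Y\big)\le\E\max_{U_k\times U_l}e^{(Y(s)+Y(t))/2},
\]
and
\[
\frac{Y(s)+Y(t)}2=\sqrt2G-\Var G-\frac{\Var(W(t)-W(s))}4-\frac{h(s)+h(t)}2 .
\]
By tilting we may subtract from $G$ its value at one point of $U_k\times U_l$. So $\E\max e^{\sqrt2G-\Var G}\le e^{C(1+V(\ell))}$, and \eqref{up} follows. For \eqref{low}, replace $W$ by $W-W(t_0)$ with $t_0\in J$, and use $q\ge\min$ and Jensen's inequality in \eqref{lap}.
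\end{proof}

\begin{lem}\label{L4}
Let $W$ have stationary increments and a variance $V$ satisfying \eqref{pot}.

\noindent i) If $V(\ell)\ge c_0$, then $\B_W(x,[0,S])\sim S\,\B_W(x)$ as $K\to\infty$, uniformly in $W$, $\ell$ and $x\le\ell$. Moreover $\ell\,\B_W(x)\ge e^{-CV(\ell)}$.

\noindent ii) For $K\ge C$, the function $\lambda\mapsto\ln\B_{\lambda W}(x,[0,S])+\lambda^2\D_V(x)/2$ is $C\sqrt{V(S)}$-Lipschitz on $(0,\infty)$.
\end{lem}
\begin{proof}
i) Apply Lemma \ref{L3} with $h=0$ on $[0,N\ell]$, divide by $N$ and let $N\to\infty$. This gives
\[
\big|K^{-2}\B_W(x,[0,S])-\ell\,\B_W(x)\big|\le K^{-1}\ell\,\B_W(x)+2K\sum_{r\ge K}e^{(C-c_0r^a)V(\ell)} .
\]
Since $\B_W(x,[0,S])\ge e^{-CV(\ell)}$ by \eqref{low}, both claims follow. The same argument with upper and lower limits shows that $\B_W(x)$ exists.

ii) By \eqref{lap}, $\ln\B_{\lambda W}(x,[0,S])=\lambda^2\Phi(1/\lambda)$, where $\Phi$ is as in Lemma \ref{L1} with $Y=\sqrt2W$ and $F(f)=q(f-V)$. By the minimax theorem,
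\[
\Phi(0+)=\sup_A\min_\mu\Big(\Var\int W\,d\mu-\int V\,d\mu\Big)=-\D_V(x)/2 .
\]
Lemma \ref{L1} shows that $\lambda^2(\Phi(1/\lambda)-\Phi(0+))$ is $3\E\|Y\|$-Lipschitz, and $\E\|Y\|\le C\sqrt{V(S)}$.
\end{proof}

The last lemma adapts Chatterjee's comparison of maxima \cite{Cha}. Order statistics are smoothed in \cite{Ding} with an error proportional to their rank. We use a Fermi--Dirac threshold, whose error does not depend on the rank.

\begin{lem}\label{L5}
Let $|J|>x$, $\Lambda\ge2$ and $\ep\le1$. Suppose that, on the interval $J$,
\[
\Var(W(t)-W(s))+|h(t)-h(s)|\le\Lambda\Big(\frac{|t-s|}{|J|}\Big)^a,\qquad
\Big|\frac{\Var(W'(t)-W'(s))}{\Var(W(t)-W(s))}-1\Big|\le\ep .
\]
Then $|\ln\B^h_{W'}(x,J)-\ln\B^h_W(x,J)|\le C(\ep\Lambda+\sqrt{\ep\Lambda\ln\Lambda}+1/\Lambda)$.
\end{lem}
\begin{proof}
We may assume that $W$, $W'$ and $h$ vanish at one point of $J$. Up to an error $\ep\Lambda$, we must compare $\ln\E e^{q(Y)}$ and $\ln\E e^{q(Y')}$, where $Y=\sqrt2W-\Var W-h$ and $Y'=\sqrt2W'-\Var W-h$. These processes have the same mean, and their covariances differ by at most $3\ep\Lambda$.

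Split $J$ into $N=\lceil\Lambda^C\rceil$ equal parts and freeze $Y$ at their left ends. If $C$ is large, the uniform error $\omega$ satisfies $\E e^{2\Lambda^2\omega}\le2$. Let $R$ be the value of $q$ at $Y$ or at the frozen process. Then $|R|\le\|Y\|$ and $\E e^{2\|Y\|}\le e^{C\Lambda}$. By the Jensen and Cauchy--Schwarz inequalities,
\[
\frac{\E e^{R+\omega}}{\E e^R}\le\Big(\frac{\E e^{R+\Lambda^2\omega}}{\E e^R}\Big)^{1/\Lambda^2}\le e^{C/\Lambda}.
\]
The same holds for $Y'$. So we may assume that $q(y)$ is the $k$th largest coordinate of $y\in\R^N$.

Let $\psi(z)=1/(1+e^{-z})$ and $b>0$, and define $G(y)$ by $\sum_i\psi(b(y_i-G))=k-1/2$. Since $\psi(-\ln2N)<1/(2N)$, we have $|G-q|\le(\ln2N)/b$. The derivatives $p_i=\partial_iG$ are proportional to $\psi'(b(y_i-G))$ and sum to $1$. As $|\psi''|\le\psi'$,
\[
\sum_j|\partial_j\ln\psi'(b(y_i-G))|\le b\sum_j|\delta_{ij}-p_j|\le2b .
\]
Hence $\sum_{i,j}|\partial_{ij}G|\le4b$ and $\sum_{i,j}|\partial_{ij}e^G|\le(1+4b)e^G$. Along the linear interpolation of the covariances, the derivative of $\ln\E e^G$ is thus at most $\frac32\ep\Lambda(1+4b)$ in modulus. Take $b=\sqrt{(\ln2N)/(\ep\Lambda)}$.
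\end{proof}

\section{Proofs}
\begin{proof}[\bf Proof of Theorem \ref{T1}]
Write $E=E(u)$ and $\overline Z=Z_u/\sigma_u$. Since $1-r_u\le2$, \eqref{ass} gives $V_u(|E|)\le3n^2$. By \eqref{pot},
\[
\Var(\overline Z(t)-\overline Z(s))\le C(|t-s|/|E|)^a .
\]
Regress $\overline Z$ on its values at $d$ equally spaced points. By Jensen's inequality, the expected norm of the residual is at most twice the expected oscillation over one step, hence at most $Cd^{-a/4}$. So {\bf F} holds for $\overline Z$, and also for $Z_u=\sigma_u\overline Z$.

Apply Lemma \ref{L2} to $Z_u$, with $\zeta=0$ and $\tau=\lambda n$. Here $s=s_u(x)$ by \eqref{mm}, and $\E e^{\tau(Q-n)}=e^{\tau^2/2-\tau n}\B^h_W(x,E)$ by \eqref{lap}. Both claims follow.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Put $\tilde\eta=n\overline Z/\sqrt2$ and $\tilde h=n^2(1/\sigma_u-1)$. The increments of $\tilde\eta$ have variance $n^2(1-r_u)$, and
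\begin{equation}\label{ht}
|\tilde h-h_u|\le\ep_u'h_u+Ch_u^2/n^2=o(h_u).
\end{equation}
Let $\ell=\max(2x,\min(1,\theta))$, so that $V_u(\ell)+h_u(\ell)\asymp I$. Let $K=K(u)\to\infty$ slowly, as specified below. We may pass to subsequences.

\step{Reduction to windows}
Let $(W,h)$ be $(\lambda\eta_u,\lambda h_u)$ or $(\lambda\tilde\eta,\lambda\tilde h)$, and $N=1+\min(|E|,\theta)/\ell$. By \eqref{pot}, $\sum_ke^{-h_k/4}\le CN$, the sum being over nonempty cells.

Take a subinterval of $E$ of length $\min(|E|,\max(\theta,2\ell))$ that contains the point nearest to $0$. On it $h\le CI$. It contains at least $c_0N$ intervals as in \eqref{low}, which can be assigned to distinct windows. Hence
\[
K^{-2}\sum_j\B^h_W(x,J_j)\ge K^{-2}Ne^{-CI}.
\]
If $l-k=r\ge2$, then one of $U_k,U_l$ is at distance at least $(r-1)\ell/2$ from $0$. So $V_u(r\ell)+\max(h_k,h_l)\ge c_0r^aI$, and \eqref{up} gives
\[
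\sum_{l-k\ge K}\pi_{kl}\le Ne^{(C-c_0K^a)I}.
\]
The windows on which $h_u>KI$ throughout contribute at most $\sum\pi_{kk}\le Ne^{(C-c_0K)I}$, where the sum is over their cells. Writing $\sum^*$ for the sum over the remaining windows, Lemma \ref{L3} yields
\begin{equation}\label{loc}
\B_W^h(x,E)\sim K^{-2}\sum_j\B_W^h(x,J_j)\sim K^{-2}\sum\nolimits^*\B_W^h(x,J_j).
\end{equation}
The same estimates with a large fixed $K$ give $\B^h_W(x,E)\ge Ne^{-CI}$.

\step{Passage to a Berman constant}
We claim that
\begin{equation}\label{pre}
p_u(x)\sim\lambda^{-1/2}e^{(\lambda-1)^2n^2/2}\,\B^{\lambda\tilde h}_{\lambda\tilde\eta}(x,E)\,\Psi(n).
\end{equation}
Note that $Z_u>n$ means $\overline Z-\tilde h/n>n$. If $\max_Eh_u=o(n)$, apply Lemma \ref{L2} to $\overline Z$ with $\zeta=-\tilde h/n$. By \eqref{mm}, $s^2=1-(1+O(\ep_u(Cx)))\D/n^2$. So $\tau=\lambda n$ is admissible, and \eqref{pre} follows from \eqref{lap}.

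If instead $I=o(n)$, argue in the same way on $E'=\{t\in E:h_u(t)\le R\}$, where $R=\sqrt{nI}$. Both $n/s^2$ and $\lambda n$ now equal $n+o(1)$, so $\lambda$ may also be replaced by $1$ throughout the proof. A cell that meets $E\setminus E'$ has $h_k\ge c_0R$. For such a cell, \eqref{bor} and \eqref{up} give
\[
\PP\big(\max_{U_k}Z_u>n\big)\le\Psi(n)e^{-h_k/2},\qquad \pi_{kk}\le e^{-h_k/2}.
\]
Thus replacing $E'$ by $E$ changes $p_u(x)/\Psi(n)$ and the constant by at most $CNe^{-c_0R}=o(Ne^{-CI})$. This proves \eqref{pre}.

\step{Case i)}
On the windows in $\sum^*$, \eqref{pot} and \eqref{hol} show that $h_u\le\Lambda$ and that Lemma \ref{L5} applies to $\lambda\eta_u$, $\lambda\tilde\eta$ and $\lambda h_u$, with $\Lambda=K^CI$ and $\ep=\ep_u(S)$. Choose $K$ so that
\[
(\ep'_u+\ep_u(S))\Lambda\ln\Lambda\to0,\qquad \min(\Lambda,\max\nolimits_Eh_u)=o(n).
\]
This is possible because either $\ell=2x$ or $I\le C$. Then $\tilde h-h_u\to0$ uniformly on these windows, by \eqref{ht}. Hence $\B^{\lambda\tilde h}_{\lambda\tilde\eta}(x,J_j)\sim\B^{\lambda h_u}_{\lambda\eta_u}(x,J_j)$ uniformly; both vanish if $|J_j|\le x$. Now \eqref{f1} follows from \eqref{loc} and \eqref{pre}.

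\step{Case ii)}
Choose $K$ so that $S=o(\theta)$ and $\ep_u(S)\Lambda\ln\Lambda\to0$. Then $V_u(S)=o(V_u(|E|))=o(n^2)$, so $\lambda\to1$. By Lemmas \ref{L5} and \ref{L4} i),
\begin{equation}\label{win}
\B_{\lambda\tilde\eta}(x,J)\sim S\,\B_{\lambda\eta_u}(x)
\end{equation}
uniformly over intervals $J\subset E$ of length $S$. By \eqref{hol} and \eqref{ht}, $\lambda\tilde h=h_u(j\ell)+o(1)(1+h_u(j\ell))$ on a full window $J_j$. The full windows therefore contribute to \eqref{loc}
\[
\B_{\lambda\eta_u}(x)\,\ell\sum_je^{-h_u(j\ell)+o(1)(1+h_u(j\ell))}\sim\B_{\lambda\eta_u}(x)\int_Ee^{-h_u(t)}dt .
\]
The integral is of order $\theta$. The $O(K^2)$ other windows contribute $O(S\B_{\lambda\eta_u}(x))$, which is negligible. This proves \eqref{f2}.

\step{Case iii)}
Only \eqref{win} needs a new proof, and we may assume $x\to\infty$. Choose $K$ so that $S=o(\theta)$, $S=o(x^2)$ and $\ep_u(S)x^\alpha\to0$. Put $\lambda_\pm=\lambda\sqrt{1\pm\ep_u(S)}$. By self-similarity, $\B_{\lambda_\pm B_\alpha}(y)=(x/y)\B_{\lambda'B_\alpha}(x)$ with $\lambda'=\lambda_\pm(y/x)^{\alpha/2}$. So Lemma \ref{L4} gives, uniformly in $y\in[x/2,2x]$,
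\begin{equation}\label{reg}
\ln\frac{\B_{\lambda_\pm B_\alpha}(y,J)}{S\,\B_{\lambda B_\alpha}(x)}=-\Big(\frac{\kappa_\alpha}2+o(1)\Big)(y^\alpha-x^\alpha)+o(1).
\end{equation}
Let $\mathcal M_W(y)=\int_y^S\B_W(z,J)\,dz$ and $\rho=2x^{1-\alpha}/(\alpha\kappa_\alpha)$. Integrate \eqref{reg}, using monotonicity for $z>2x$. For $W=\lambda_\pm B_\alpha$ and every fixed $r\in\R$ we get
\begin{equation}\label{int}
\mathcal M_W(x+r\rho)\sim\rho\,e^{-r}S\,\B_{\lambda B_\alpha}(x).
\end{equation}

Next, $\mathcal M_W(y)$ does not increase when all the variances $v(s,t)=\Var(W(t)-W(s))$ increase. This is Kahane's form of Slepian's argument \cite{Kah}. Indeed, $\mathcal M_W(y)=\int(|\{f>0\}|-y)_+\nu(df)$ is a limit of terms $\E\,\Xi(\sqrt2W-\Var W)$ with
\[
\Xi(f)=\int e^{-z}\varphi\Big(\sum_i\psi(f(t_i)+z)\Big)dz .
\]
Here $\varphi,\psi$ are smooth, nondecreasing and zero on $(-\infty,0]$, $\psi$ is eventually constant and $\varphi$ is convex. We have $\partial_{ij}\Xi\ge0$ for $i\ne j$. Also $\sum_j\partial_{ij}\Xi=\partial_i\Xi$, because $\Xi(f+z)=e^z\Xi(f)$. The derivative of $\E\,\Xi$ along the interpolation of covariances is therefore $-\frac12\sum_{i\ne j}\dot v(t_i,t_j)\E\,\partial_{ij}\Xi\le0$.

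Hence \eqref{int} also holds for $W=\lambda\tilde\eta$. Since $\B_W(\cdot,J)$ is nonincreasing, for $r>0$
\[
\frac{\mathcal M_W(x)-\mathcal M_W(x+r\rho)}{r\rho}\le\B_W(x,J)\le\frac{\mathcal M_W(x-r\rho)-\mathcal M_W(x)}{r\rho}.
\]
Letting $u\to\infty$ and then $r\to0$ gives \eqref{win}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
Here $\D=\D_{V_u}(x)\asymp V_u(x)$ and $V_u(S)=o(n^2)$. By \eqref{f2} and Lemma \ref{L4}, the logarithm equals
\[
\frac{(\lambda-1)^2n^2}2-\frac{(\lambda^2-1)\D}2+O\big((\lambda-1)\sqrt{V_u(S)}\big)+o(1)
=-\frac{\D^2}{2(n^2-\D)}+o(\D/n)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Put $n=u/\sigma(u)$ and $b(t)=u+ct$. Let $m^0,M_0,\tau_0$ denote $m,M,\tau$ for $D=0$. Choose $\ell_0$ with $\sigma(\ell_0)=\sigma^2(u)/u$. The ratio $\sigma(\sigma(u))/\sigma(\ell_0)$ is regularly varying with index $(1-H)^2>0$, so $\ell_0=o(\sigma(u))$ by \eqref{pot}. Set
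\[
\ell=\max(T,\ell_0),\qquad I=n^2\sigma^2(\ell)/\sigma^2(u).
\]
Then $c_0\le I=o(n^2)$. Let $K\to\infty$ so slowly that $S=K^2\ell=o(\sigma(u))$.

By {\bf AI} and the monotone density theorem \cite{BGT}, $\sigma^2(ut)/\sigma^2(u)\to t^{2H}$ in $C^2$ on compact subsets of $(0,\infty)$. As $D=o(\sigma^2(u))$, both $m(ut)/n$ and $m^0(ut)/n$ converge in the same sense to $(1+ct)t^{-H}$, which has a unique minimum at $t^*$. Fix a small $\delta$ and let $E=[(t^*-\delta)u,(t^*+\delta)u]$. Then $t_u\sim t^*u$, $0\le M^2-M_0^2\le CI$, and
\begin{equation}\label{curv}
(m^2/2)''\asymp\sigma^{-2}(u)\ \text{ on }E,\qquad (m^2/2)''(t)\sim\frac{H(1-H)M^2}{(t^*u)^2}\ \text{ if }t\sim t^*u .
\end{equation}
The same holds for $m^0$. By Lemma \ref{L4} i), the right side $\mathcal R$ of \eqref{f3} satisfies
\begin{equation}\label{Rlow}
\mathcal R\ge\frac{\sigma(u)}\ell\,\Psi(M_0)e^{-CI}.
\end{equation}

\step{Reduction to windows}
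Summing over dyadic intervals shows that $\E\sup_{t\ge0}|X(ut)|/(\sigma(u)(1+ct))$ is bounded. By \eqref{bor}, an exceedance outside the middle half of $E$ has probability at most $e^{-(1+c_0)M_0^2/2}=o(\mathcal R)$. This disposes of the complement of $E$ and of the windows that are not full.

For $s,t\in E$, the correlation $r$ of $X$ satisfies $2\sigma(s)\sigma(t)(1-r)=\sigma^2(t-s)-(\sigma(t)-\sigma(s))^2$. Here $|\sigma(t)-\sigma(s)|\le C\sigma(u)|t-s|/u$, while subadditivity of $\sigma$ gives $\sigma(t-s)\ge c_0\delta^{H-1}\sigma(u)|t-s|/u$, with $C,c_0$ independent of $\delta$. So for small $\delta$ we have $1-r\ge c_0\sigma^2(t-s)/\sigma^2(u)$.

Let $\nu$ be the law of $X-b$ and $m_k=\min_{U_k}m^0$. Applying \eqref{bor} to $X(s)/\sigma(s)+X(t)/\sigma(t)$ on $U_k\times U_l$ gives, for $l-k\ge2$,
\[
\pi_{kl}\le\frac Cn\exp\Big(-\frac{\min(m_k,m_l)^2}2+C\sqrt I-c_0I(l-k)^a\Big).
\]
By \eqref{curv}, $\sum_ke^{-m_k^2/2}\le Ce^{-M_0^2/2}\sigma(u)/\ell$. With \eqref{Rlow} this yields $K\sum_{l-k\ge K}\pi_{kl}=o(\mathcal R)$. By Lemma \ref{L3} i), it remains to show that $K^{-2}\sum\nu[J_j]\sim\mathcal R$, the sum being over full windows.

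\step{A single window}
Let $J=[t,t+S]\subset E$, $y=|t-t_u|/\sigma(u)$ and $\tau(t)=b(t)/(\sigma^2(t)-D)$. We apply Lemma \ref{L2} to $X/\sigma(t)$ on $J$, with level $b(t)/\sigma(t)$ and $\zeta=(b(t)-b)/\sigma(t)$. Condition {\bf F} holds with $d=1$, and $\|\zeta\|\to0$. Since
\[
\Var\int X\,d\mu=\int\sigma^2d\mu-\frac12\iint\sigma^2(v-v')\,\mu(dv)\mu(dv'),
\]
we have $s^2=1-D/\sigma^2(t)+O(S/u)$, and $S/u=o(1/n)$. So the tilt $\sigma(t)\tau(t)$ is admissible, and by \eqref{lap}, uniformly in $J$,
\[
\nu[J]\sim\frac{\B^h_{\tau(t)X/\sqrt2}(T,J)}{\sqrt{2\pi}\,m(t)},\qquad h(v)=\tau(t)b(v)-\tau^2(t)\sigma^2(v)/2 .
\]
Direct computation gives $h(t)=(m^2(t)-\tau^2(t)D)/2$, $h'(t)=(m^2/2)'(t)$ and $|h''|\le C\sigma^{-2}(u)$. Hence $h=h(t)+o(1)(1+y)$ on $J$.

Moreover $|\tau(t)-\tau|\le Cy/\sigma(u)$ and $\sigma(S)=o(\sigma(u))$. By Lemma \ref{L4} ii), replacing $\tau(t)$ by $\tau$ in $e^{\tau^2(t)D/2}\B_{\tau(t)X/\sqrt2}(T,[0,S])$ costs a factor $e^{o(1)y}$. Lemma \ref{L4} i) then gives
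\[
\nu[J]=\frac{e^{-m^2(t)/2+o(1)(1+y)}}{\sqrt{2\pi}\,m(t)}\;e^{\tau^2D/2}\,S\,\B_{\tau X/\sqrt2}(T).
\]
Sum over $t=j\ell$ and divide by $K^2$. Since $\ell=o(\sigma(u))$, Laplace's method and \eqref{curv} give $(1+o(1))\mathcal R$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C2}]
Regard $M$, $t_u$ and $\tau$ as functions of $D$. By the envelope theorem, $\partial_DM^2=\tau^2$. The condition $m'(t_u)=0$ reads $b\,(\sigma^2)'=2c(\sigma^2-D)$ at $t_u$, that is, $\tau=2c/(\sigma^2)'(t_u)$. Differentiating,
\[
\partial_Dt_u=\frac{2c}{c(\sigma^2)'-b\,(\sigma^2)''}\sim\frac{t^*u}{(1-H)\sigma^2(t^*u)},\qquad
\partial_D\ln\tau=\frac{1-2H+o(1)}{(1-H)\sigma^2(t^*u)} .
\]
By Theorem \ref{T3} and Lemma \ref{L4},
\[
\ln\frac p{p^0}=-\frac{M^2-M_0^2-\tau_0^2D}2+O(|\tau-\tau_0|\sigma(S))+o(1).
\]
The middle term is $o(MD/\sigma^2(u))$. Taylor's formula and $\tau^2\sim M^2/\sigma^2(t^*u)$ give the expansion. For $X=B_{2H}$ we have $MD/\sigma^2(t^*u)\asymp u^{1-3H}T^{2H}$, which yields the remaining claims.
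\end{proof}

\end{document}
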